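# Radon needlet thresholding: a short proof of the minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerkyacharian, Le Pennec and Picard proved that needlet thresholding inverts a noisy Radon transform at the minimax rate, up to logarithms, for every $L_p$ loss. We give a short proof of their upper and lower bounds over the whole range of parameters. For the upper bounds, the error is estimated at each point before any norm is taken. Two weak-type inequalities follow, and the three rates come from integrating two powers of one variable. For the lower bounds, the needlets are tested one at a time, so that their redundancy causes no difficulty. The argument also reduces the logarithmic factors and shows that the same estimator is optimal in sup norm.

## 1. Introduction

We study the recovery of a function on the unit ball of $\mathbb R^d$, $d\ge2$, from its Radon transform observed in Gaussian white noise.

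The singular functions of this transform are polynomials. They can be recombined into the localized tight frame of Petrushev and Xu [16], whose elements are called needlets. Linear estimators built on this frame were studied in [10]. Kerkyacharian, Le Pennec and Picard [11] then added a thresholding step and determined the minimax rates over Besov balls. Because needlets near the boundary are taller than those in the interior, there are three rates, instead of the two familiar from wavelets [6] or from needlets on the sphere [2, 7].

The upper bound in [11] is proved level by level in weighted sequence spaces. Its core is a lemma in which an auxiliary exponent is chosen separately in each zone of parameters, through several cases and subcases. The lower bound requires a reverse inequality for sums of needlets, obtained by thinning the nodes and inverting Gram matrices. The Varshamov–Gilbert and Fano lemmas are then applied to four families of functions.

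Our strategy is to sum over the levels first and to integrate last. Up to negligible terms, the thresholding error at a point $x$ is at most
$$
\varepsilon\sqrt{\log 1/\varepsilon}\;\min\bigl\{n^{d-1/2}(1-|x|^2)^{-1/4},\,n^d\bigr\}+T_n(x)
$$
for all $n>0$ simultaneously, where $T_n$ is the tail of the needlet expansion beyond frequency $n$. The boundary now enters through a single fact: $(1-|x|^2)^{-1/4}$ belongs to weak $L_4$. Each term of the minimum gives a weak-type bound, and the two exponents obtained are the two elbows of the rate.

For the dense lower bounds, we apply Assouad's argument to the functionals $\langle f,\psi_{j,\xi}\rangle$ themselves. Changing one coefficient changes the corresponding functional by a fixed amount, whatever the other coefficients are, so no reverse inequality is needed. In the sparse case, Bessel's inequality replaces the separation of the hypotheses.

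The general tools are classical. The scalar inequality for hard thresholding is of the kind used by Delyon and Juditsky [5]. The passage from pointwise bounds to $L_p$ risks goes back to Lepski, Mammen and Spokoiny [14]. The closest argument we know is that of Goldenshluger and Lepski [8] for kernel density estimators, where a power $1/p$ of the logarithm also appears at the border of the sparse zone. Cutting a series at a free level is the device of Hedberg [9], and the integration step is that of Marcinkiewicz interpolation [3]. The testing arguments are variants of those in [1, 17]. Our contribution is to combine these tools so as to remove the two technical parts of [11]. No lemma of that paper is used.

Sections 2 and 3 recall the model and the published facts that we take for granted. Section 4 states the theorems. Section 5 derives a few inequalities for needlets. The upper and lower bounds are proved in Sections 6 and 7.

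## 2. The Radon transform in white noise

### 2.1. The observations

Let $B^d$ be the unit ball with Lebesgue measure, and let $\sigma$ be the surface measure on $\mathbb S^{d-1}$. Put
$$
Rf(\theta,u)=\int_{\langle y,\theta\rangle=u}f(y)\,dy,\qquad d\mu(\theta,u)=\frac{d\sigma(\theta)\,du}{(1-u^2)^{(d-1)/2}},
$$
for $\theta\in\mathbb S^{d-1}$ and $|u|\le1$. For an unknown $f\in L_2(B^d)$, we observe
$$
dY=Rf\,d\mu+\varepsilon\,dW,
$$
where $W$ is a white noise on $L_2(\mu)$. Let $P_f$ be the law of $Y$. By the Cameron–Martin formula, the second moment of $dP_g/dP_f$ under $P_f$ is $\exp(\varepsilon^{-2}\|R(g-f)\|_\mu^2)$. The Cauchy–Schwarz inequality then gives, for every event $\Omega$,
$$
P_g(\Omega)^2\le \exp\bigl(\varepsilon^{-2}\|R(g-f)\|_\mu^2\bigr)\,P_f(\Omega).\tag{1}
$$

Throughout,
$$
0<\varepsilon\le 1/e,\qquad \delta=\varepsilon\sqrt{\log1/\varepsilon},\qquad \nu=(d-1)/2,
$$
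so that $\varepsilon\le\delta<1$. As in [11], the letter $\pi$ denotes a Besov index, and we write $\pi_0=3.14\ldots$ for the number. The constants in $\lesssim$ and $\sim$ may depend on $d$, on the frame and on the parameters $s,\pi,r,p,M,\kappa$ introduced below. They never depend on $\varepsilon$, on $f$, or on the level and position of a needlet.

### 2.2. Singular value decomposition

Let $\mathcal V_k$ be the space of polynomials of degree $k$ that are orthogonal in $L_2(B^d)$ to all polynomials of lower degree. There are orthonormal bases $(f_{k,i})_i$ of the spaces $\mathcal V_k$ and an orthonormal family $(g_{k,i})_{k,i}$ in $L_2(\mu)$ such that
$$
Rf_{k,i}=\lambda_kg_{k,i},\qquad \lambda_k^2=\frac{2^d\pi_0^{d-1}}{(k+1)\cdots(k+d-1)};\tag{2}
$$
see [4, 15], and [10] for this normalization.

Let $L_k(x,y)$ be the kernel of the orthogonal projector onto $\mathcal V_k$. Xu's formula ([18], recalled in [16, Section 4]) expresses it as $(2k+d)/|\mathbb S^{d-1}|$ times an average of values of the Gegenbauer polynomial $C_k^{d/2}$ on $[-1,1]$. In particular,
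$$
L_k(x,x)\le\frac{2k+d}{|\mathbb S^{d-1}|}\binom{k+d-1}{k}.\tag{3}
$$
This bound is used only to obtain the numerical threshold constant in Theorem 2.

## 3. Needlets on the ball

Put $\rho(x)=\sqrt{1-|x|^2}$ and $W_j(x)=2^{-j}+\rho(x)$. The map $x\mapsto(x,\rho(x))$ identifies $B^d$ with a hemisphere of $\mathbb S^d$. We denote by $\operatorname{dist}$ the geodesic distance carried over to the ball, so that $|\rho(x)-\rho(y)|\le\operatorname{dist}(x,y)$.

For $j\ge0$, let $\chi_j\subset B^d$ correspond to the centres of a maximal family of disjoint caps of radius $c_*2^{-j}$ centred on the hemisphere. Here $c_*\le1$ is a small constant. The nodes are thus $2c_*2^{-j}$-separated, every point is within $2^{1-j}$ of a node, and $\#\chi_j\sim2^{jd}$. By [16], the nodes carry a cubature formula, exact up to degree $2^{j+2}$, with positive weights
$$
\omega_{j,\xi}\sim w_{j,\xi}:=2^{-jd}W_j(\xi).
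$$

Let $a$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Set $b(t)=a(t/2)-a(t)$. As required by the estimates of [13, 16], on which [11] also relies, $\sqrt b$ is assumed smooth and positive on $[3/5,5/3]$ and smooth on the rest of $[0,\infty)$. The needlets are
$$
\psi_{j,\xi}(x)=\sqrt{\omega_{j,\xi}}\sum_k\sqrt{b(k/2^j)}\,L_k(x,\xi),\qquad j\ge0,\ \xi\in\chi_j,
$$
together with $\psi_{-1,0}=|B^d|^{-1/2}$, where $\chi_{-1}=\{0\}$. A needlet that vanishes identically, which can happen only for $j=0$, is discarded. We use three known facts.

**(N1) Frame property** [16, Section 6]. For $f\in L_2$ and $\beta_{j,\xi}=\langle f,\psi_{j,\xi}\rangle$,
$$
f=\sum_{j,\xi}\beta_{j,\xi}\psi_{j,\xi},\qquad \|f\|_2^2=\sum_{j,\xi}\beta_{j,\xi}^2 .
$$
In particular $\|\psi_{j,\xi}\|_2\le1$. By construction, for $j\ge0$ the needlet $\psi_{j,\xi}$ lies in the sum of the $\mathcal V_k$ with $2^{j-1}<k<2^{j+1}$.

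**(N2) Localization** [16, Theorem 4.2]. For every $m>0$,
$$
|\psi_{j,\xi}(x)|\le C_m\,2^{jd/2}\,W_j(x)^{-1/2}\bigl(1+2^j\operatorname{dist}(x,\xi)\bigr)^{-m}.
$$

**(N3) Norms** [13, Sections 2.1 and 3]. For $1\le q\le\infty$,
$$
\|\psi_{j,\xi}\|_q\sim w_{j,\xi}^{1/q-1/2}.
$$

## 4. Thresholding estimators and their minimax performances

The empirical needlet coefficients are
$$
\hat\beta_{j,\xi}=\sum_{k,i}\lambda_k^{-1}\langle\psi_{j,\xi},f_{k,i}\rangle\int g_{k,i}\,dY .
$$
Given thresholds $t_{j,\xi}>0$ and a last level $J$, consider
$$
\tilde f=\sum_{j=-1}^J\sum_{\xi\in\chi_j}\hat\beta_{j,\xi}\,1_{\{|\hat\beta_{j,\xi}|\ge t_{j,\xi}\}}\,\psi_{j,\xi}.\tag{4}
$$
The two estimators of [11] are of this form:

- $\hat f$ uses $t_{j,\xi}=\kappa2^{j\nu}\delta$ and the largest $J$ such that $2^{J(d-1/2)}\le1/\delta$.
- $\hat f_\infty$ uses $t_{j,\xi}=\kappa2^{jd}\delta/\|\psi_{j,\xi}\|_\infty$ and the largest $J$ such that $2^{Jd}\le1/\delta$.

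For a sequence $c=(c_\xi)_{\xi\in\chi_j}$, let $\|c\|_{j,q}$ be the $\ell_q$ norm of $(c_\xi\|\psi_{j,\xi}\|_q)_\xi$. For $s>0$, $1\le\pi\le\infty$ and $0<r\le\infty$, the Besov ball $B^s_{\pi,r}(M)$ consists of the functions $f$ whose coefficients $\beta_j=(\beta_{j,\xi})_\xi$ satisfy
$$
\|f\|_{B^s_{\pi,r}}:=\bigl\|\bigl(2^{js}\|\beta_j\|_{j,\pi}\bigr)_{j\ge-1}\bigr\|_{\ell_r}\le M .
$$

For the $L_p$ loss, put $\Delta=1/\pi-1/p$ and
$$
D_1=s+d-\tfrac12,\qquad D_2=s+d-\tfrac2\pi,\qquad D_3=s+d-\tfrac{d+1}\pi,
$$
$$
\alpha_1=\frac s{D_1},\qquad\alpha_2=\frac{s-2\Delta}{D_2},\qquad\alpha_3=\frac{s-(d+1)\Delta}{D_3}.
$$
The exponent of the rate is
$$
\alpha=\begin{cases}\alpha_1\wedge\alpha_2\wedge\alpha_3&\text{if }1/p<d/(d+1),\\ \alpha_1\wedge\alpha_2&\text{otherwise.}\end{cases}
$$
When $d=2$ and $p=1$ we have $\alpha_2=1$, hence $\alpha=\alpha_1$. The definition therefore covers the three cases listed in [11, Theorem 1]. Finally, define the two elbows $p_1,p_2$ by
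$$
\frac1{p_1}=\frac{\alpha_1}4+\frac{1-\alpha_1}\pi,\qquad\frac1{p_2}=\frac d{\pi(s+d)} .
$$
We have $p_1<p_2$, since $1/p_1-1/p_2=sD_2/(4D_1(s+d))$.

**Theorem 1.** *Let $1\le p<\infty$ and $s>(d+1)\Delta_+$. If $\pi<p$, assume also that $s>(d+1)/\pi-1/2$. For $\kappa\ge\sqrt{6p}$,*
$$
\sup_{f\in B^s_{\pi,r}(M)}\bigl(\mathbb E\|\hat f-f\|_p^p\bigr)^{1/p}\lesssim\Lambda\,\delta^\alpha,\qquad
\Lambda=\begin{cases}(\log1/\varepsilon)^{1/p}&\text{if }p\in\{p_1,p_2\},\\1&\text{otherwise.}\end{cases}
$$
*In all cases $\Lambda\le(\log1/\varepsilon)^{p/2}$.*

The last sentence shows that Theorem 1 contains [11, Theorem 1], where the factor is $(\log1/\varepsilon)^{p/2}$. For the sup norm, let $\tau_\infty=\sup_{j,\xi}2^{-j(d+1)/2}\|\psi_{j,\xi}\|_\infty$.

**Theorem 2.** *Let $s>(d+1)/\pi$. For $\kappa\ge2\min(1,\tau_\infty)$,*
$$
\sup_{f\in B^s_{\pi,r}(M)}\mathbb E\|\hat f_\infty-f\|_\infty\lesssim\delta^{(s-(d+1)/\pi)/D_3}.
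$$
*The same bound holds for $\hat f$ when $\kappa\ge\sqrt6$.*

Theorem 2 of [11] is stated for $\kappa^2\ge4\tau_\infty$, and its proof uses $\kappa^2\ge4\tau_\infty^2$. Either condition implies ours.

For the lower bounds, let
$$
\mathcal R_p=\inf_{f^\star}\sup_{f\in B^s_{\pi,r}(M)}\bigl(\mathbb E\|f^\star-f\|_p^p\bigr)^{1/p},
$$
where the infimum is over all estimators. When $p=\infty$, the risk is $\mathbb E\|f^\star-f\|_\infty$.

**Theorem 3.** *Let $1\le p\le\infty$ and $s>(d+1)\Delta_+$.*

*(a) If $1/p<d/(d+1)$, then $\mathcal R_p\gtrsim\delta^{\alpha_3}$.*

*(b) If $p<\infty$, then $\mathcal R_p\gtrsim\varepsilon^{\alpha_1\wedge\alpha_2}$.*

Thus $\mathcal R_\infty\gtrsim\delta^{(s-(d+1)/\pi)/D_3}$, and $\mathcal R_p\gtrsim\varepsilon^\alpha$ for finite $p$. These are the assertions of [11, Theorem 3].

**Remark 1.** Suppose that $D_3>0$. The $\alpha_i$ are affine functions of $1/p$ with increasing slopes $0$, $2/D_2$ and $(d+1)/D_3$. The first two agree at $p_1$ and the last two at $p_2$. So the ranges $p<p_1$, $p_1<p<p_2$ and $p>p_2$ are the zones I, II and III of [11].

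Under the assumptions of Theorem 1, $p>p_2$ implies $p>(d+1)/d$. Hence in zone III, as well as for $p=\infty$, the estimator $\hat f$ attains the minimax rate exactly, logarithm included. Elsewhere a logarithmic gap remains between the two bounds, as in [11].

## 5. Properties of the needlets

### 5.1. Basic inequalities

The following estimates are standard (see [10, 12]). We include their short proof.

**Lemma 1.** *For all $j$ and $x$,*
$$
\sum_{\xi\in\chi_j}|\psi_{j,\xi}(x)|\lesssim2^{jd/2}W_j(x)^{-1/2},\qquad\sum_{\xi\in\chi_j}w_{j,\xi}^{1/2}|\psi_{j,\xi}(x)|\lesssim1.\tag{5}
$$
*For $1\le q\le\infty$, every sequence $c$ and every $g\in L_q$,*
$$
\Bigl\|\sum_{\xi\in\chi_j}|c_\xi\psi_{j,\xi}|\Bigr\|_q\lesssim\|c\|_{j,q},\qquad\bigl\|(\langle g,\psi_{j,\xi}\rangle)_\xi\bigr\|_{j,q}\lesssim\|g\|_q.\tag{6}
$$

*Proof.* By separation, a ball of radius $u2^{-j}$ with $u\ge1$ contains $O(u^d)$ nodes. Hence $\sum_\xi(1+2^j\operatorname{dist}(x,\xi))^{-d-1}\lesssim1$. Moreover,
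$$
W_j(\xi)\le W_j(x)\bigl(1+2^j\operatorname{dist}(x,\xi)\bigr).
$$
Both parts of (5) follow from (N2) with $m=d+2$.

Give the point $\xi\in\chi_j$ the mass $w_{j,\xi}$, and consider the kernel $G(x,\xi)=w_{j,\xi}^{-1/2}|\psi_{j,\xi}(x)|$. Its integral in $\xi$ is bounded by (5), and its integral in $x$ is bounded by (N3) with $q=1$. By Schur's test, $G$ and its transpose are bounded between $L_q(\chi_j,w)$ and $L_q(B^d)$. This is (6), because (N3) shows that $\|c\|_{j,q}$ is equivalent to the norm of $(w_{j,\xi}^{-1/2}c_\xi)_\xi$ in $L_q(\chi_j,w)$. ∎

### 5.2. Consequences for Besov balls

For a function $f$ and a real number $n>0$, put
$$
U_j=\sum_{\xi\in\chi_j}|\beta_{j,\xi}\psi_{j,\xi}|,\qquad T_n=\sum_{j:\,2^j>n}U_j .
$$

**Lemma 2.** *(a) Let $f\in B^s_{\pi,r}(M)$, $1\le q\le\infty$ and $s_q:=s-(d+1)(1/\pi-1/q)_+>0$. Then $\|T_n\|_q\lesssim n^{-s_q}$ for all $n>0$.*

*(b) If $g=\sum_{\xi\in\chi_j}c_\xi\psi_{j,\xi}$, then $\|g\|_{B^s_{\pi,r}}\lesssim2^{js}\|c\|_{j,\pi}$.*

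*Proof.* (a) Let $q\ge\pi$. Since $w_{j,\xi}\ge2^{-j(d+1)}$, (N3) gives
$$
\|\psi_{j,\xi}\|_q\lesssim2^{j(d+1)(1/\pi-1/q)}\|\psi_{j,\xi}\|_\pi .
$$
Together with (6) and $\ell_\pi\subset\ell_q$, this yields $\|U_j\|_q\lesssim2^{-js_q}$. For $q<\pi$, use $\|U_j\|_q\lesssim\|U_j\|_\pi$. It remains to sum a geometric series.

(b) By (N1), the coefficients of $g$ vanish at all levels $i$ with $|i-j|\ge2$. At the other three levels, (6) bounds their $\|\cdot\|_{i,\pi}$ norm by $C\|g\|_\pi\le C'\|c\|_{j,\pi}$. ∎

The argument for (b) also shows that allowing arbitrary needlet expansions in the definition of the Besov ball would only change $M$ by a constant factor.

## 6. Proof of the upper bounds

Fix $f\in B^s_{\pi,r}(M)$. The following lemma contains all the probability needed for Theorems 1 and 2. For an estimator of the form (4), define the deterministic functions
$$
\Theta_j=\sum_{\xi\in\chi_j}t_{j,\xi}|\psi_{j,\xi}|,\qquad H=\sum_{j\ge-1}\min(U_j,\Theta_j).
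$$

**Lemma 3.** *Suppose that $t_{j,\xi}\ge K2^{j\nu}\delta$ for all $j$ beyond a fixed level. Then, almost everywhere on $B^d$,*
$$
|\tilde f-f|\le\tfrac32H+T_{2^J}+3Z,\tag{7}
$$
*where $Z$ is a random function such that, for each $m\ge1$,*
$$
\bigl(\mathbb E\|Z\|_\infty^m\bigr)^{1/m}\lesssim\varepsilon\bigl(1+2^{2Jd}\varepsilon^{K^2/(2m)}\bigr).\tag{8}
$$

*Proof.* For real numbers $\beta,z$ and $t>0$,
$$
\bigl|(\beta+z)1_{\{|\beta+z|\ge t\}}-\beta\bigr|\le\tfrac32\min(|\beta|,t)+3|z|1_{\{|z|>t/2\}}.
$$
Indeed, the left side never exceeds $|z|+t$, which settles the case $|z|>t/2$. Suppose that $|z|\le t/2$. If the coefficient is kept, the error is $|z|\le t/2\le|\beta|$. If it is removed, the error is $|\beta|<3t/2$.

Apply this with $z_{j,\xi}=\hat\beta_{j,\xi}-\beta_{j,\xi}$, multiply by $|\psi_{j,\xi}|$ and sum. The expansion of $f$ converges absolutely almost everywhere by Lemma 2(a), so we obtain (7) with
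$$
Z=\sum_{j\le J}\sum_\xi|z_{j,\xi}|\,1_{\{|z_{j,\xi}|>t_{j,\xi}/2\}}\,|\psi_{j,\xi}| .
$$

By (2) and (N1), $z_{j,\xi}$ is a centred Gaussian variable with variance at most
$$
\sigma_j^2:=\varepsilon^2\max_{k<2^{j+1}}\lambda_k^{-2}=\frac{1+o(1)}{2\pi_0^{d-1}}\,\varepsilon^22^{2j\nu}\qquad(j\to\infty).
$$
Thus $\sigma_j\lesssim\varepsilon2^{j\nu}$ for all $j$, and $\sigma_j^2\le\varepsilon^22^{2j\nu}/6$ for large $j$. Bounding the indicator by $\exp((z^2-t^2/4)/(3\sigma_j^2))$ gives
$$
\mathbb E\,|z_{j,\xi}|^m1_{\{|z_{j,\xi}|>t_{j,\xi}/2\}}\le C_m\sigma_j^m\exp\bigl(-t_{j,\xi}^2/(12\sigma_j^2)\bigr).
$$
Beyond a fixed level, the exponential is at most $\varepsilon^{K^2/2}$. Since $\|\psi_{j,\xi}\|_\infty\lesssim2^{j(d+1)/2}$, we also have $\sigma_j\sum_\xi\|\psi_{j,\xi}\|_\infty\lesssim\varepsilon2^{2jd}$. Minkowski's inequality now gives (8). ∎

For $\hat f$ we have $2^{2Jd}\le\varepsilon^{-2d/(d-1/2)}\le\varepsilon^{-3}$ and $K=\kappa$. So the right side of (8) is $O(\varepsilon)$ as soon as $\kappa^2\ge6m$.

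We bound $H$ by using $\Theta_j$ when $2^j\le n$ and $U_j$ when $2^j>n$. For $\hat f$, (5) gives $\Theta_j\lesssim\delta2^{j(d-1/2)}W_j^{-1/2}$, and $W_j\ge\max(\rho,2^{-j})$. Therefore, for every $n>0$,
$$
H\lesssim\delta n^{d-1/2}\rho^{-1/2}+T_n,\tag{9}
$$
$$
H\lesssim\delta n^d+T_n.\tag{10}
$$
For $\hat f_\infty$, (N3) and the second part of (5) give $\Theta_j\lesssim\delta2^{jd}$. So (10) holds for this estimator too.

### 6.1. Proof of Theorem 2

Take $n=\delta^{-1/D_3}$. Since $D_3>d$, both estimators have $2^J\gtrsim n$. By (10) and Lemma 2(a),
$$
\|H\|_\infty+\|T_{2^J}\|_\infty\lesssim\delta n^d+n^{-(s-(d+1)/\pi)}=2\delta^{(s-(d+1)/\pi)/D_3}.
$$
It remains to check that $\mathbb E\|Z\|_\infty\lesssim\varepsilon$. This has been done for $\hat f$.

For $\hat f_\infty$ we have $2^{2Jd}\le\varepsilon^{-2}$, so it suffices to show that Lemma 3 applies with $K=2$. By the Cauchy–Schwarz inequality, (N1) and (3),
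$$
\|\psi_{j,\xi}\|_\infty^2\le\sup_x\sum_{k<2^{j+1}}L_k(x,x)\le(1+o(1))\,\frac{2^{d+2}}{(d+1)(d-1)!\,|\mathbb S^{d-1}|}\,2^{j(d+1)} .
$$
The fraction equals $2\pi_0^{-(d-1)/2}/\Gamma((d+3)/2)$, which is at most $8/(3\pi_0)<1$. Hence $\|\psi_{j,\xi}\|_\infty\le\min(1,\tau_\infty)2^{j(d+1)/2}$ for large $j$. The assumption on $\kappa$ then gives $t_{j,\xi}\ge2\cdot2^{j\nu}\delta$. ∎

### 6.2. Proof of Theorem 1

By Lemma 3 with $m=p$,
$$
\bigl(\mathbb E\|\hat f-f\|_p^p\bigr)^{1/p}\lesssim\|H\|_p+\|T_{2^J}\|_p+\varepsilon,
$$
and $\varepsilon\le\delta^\alpha$ because $\alpha<1$.

*The bias.* Lemma 2(a) gives $\|T_{2^J}\|_p\lesssim\delta^{s_p/(d-1/2)}$. If $\pi\ge p$, the exponent is $s/(d-1/2)\ge\alpha_1\ge\alpha$. If $\pi<p$, the additional assumption on $s$ says that $D_3>d-1/2$, so the exponent is at least $\alpha_3$. Moreover,
$$
\alpha_3\ge\alpha\qquad\text{when }\pi<p.\tag{11}
$$
This is the definition of $\alpha$ if $1/p<d/(d+1)$. Otherwise $\alpha_3=1-(d-(d+1)/p)/D_3\ge1$. In all cases $\|T_{2^J}\|_p\lesssim\delta^\alpha$.

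*Two weak-type bounds.* For $F\ge0$, let $F^*(v)=\inf\{t\ge0:|\{F>t\}|\le v\}$ be its decreasing rearrangement. Recall [3, Chapter 2] that
$$
\|F\|_p^p=\int_0^{|B^d|}F^*(v)^p\,dv,\qquad(F+G)^*(v)\le F^*(v/2)+G^*(v/2),\qquad F^*(v)\le v^{-1/\pi}\|F\|_\pi .
$$
Since $|\{\rho<u\}|\lesssim u^2$, we have $(\rho^{-1/2})^*(v)\lesssim v^{-1/4}$. Also $\|T_n\|_\pi\lesssim n^{-s}$. So (9) and (10) give, for all $n,v>0$,
$$
H^*(v)\lesssim\delta n^{d-1/2}v^{-1/4}+n^{-s}v^{-1/\pi},\qquad H^*(v)\lesssim\delta n^d+n^{-s}v^{-1/\pi}.\tag{12}
$$
In each inequality, choose $n$ so that the two terms are equal. Calling their common values $h_1(v)$ and $h_2(v)$, we get
$$
H^*(v)\lesssim h_1(v)=\delta^{\alpha_1}v^{-1/p_1},\qquad H^*(v)\lesssim h_2(v)=\delta^{s/(s+d)}v^{-1/p_2}.
$$

*Integration.* Let $v_0$ be a fixed positive power of $\delta$. If $p<p_i$, the integral of $h_i^p$ over $(0,v_0)$ is $O(v_0h_i(v_0)^p)$. If $p\ge p_i$, its integral over $(v_0,|B^d|)$ is $O(\Lambda^pv_0h_i(v_0)^p)$, the logarithm arising only for $p=p_i$.

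**Zone I: $p<p_1$.** Integrating $h_1^p$ over $(0,|B^d|)$ gives $\|H\|_p\lesssim\delta^{\alpha_1}$.

**Zone II: $p_1\le p<p_2$.** Take $n=\delta^{-1/D_2}$ and $v_0=n^{-2}$. At $v=v_0$, all four terms in (12) equal $\delta n^d$, so $h_1(v_0)=h_2(v_0)=\delta n^d$. Use $h_2$ below $v_0$ and $h_1$ above it:
$$
\|H\|_p\lesssim\Lambda\,v_0^{1/p}\delta n^d=\Lambda\,\delta^{\alpha_2}.
$$

**Zone III: $p\ge p_2$.** Here $\pi<p$. Take $n=\delta^{-1/D_3}$ and $v_0=n^{-(d+1)}$, so that again $h_2(v_0)=\delta n^d$. Use $h_2$ above $v_0$. Below $v_0$, use $H^*\lesssim\delta n^d+T_n^*$, which follows from (10). By Lemma 2(a),
$$
\|H\|_p\lesssim\Lambda\,v_0^{1/p}\delta n^d+\|T_n\|_p\lesssim\Lambda\,\delta^{\alpha_3}.
$$

In view of (11), we have $\|H\|_p\lesssim\Lambda\delta^\alpha$ in every zone. This proves the risk bound.

*The size of $\Lambda$.* It suffices to show that $p\ge p_1$ forces $p_1>8/5$, for then $p>\sqrt2$ and $1/p<p/2$. If $\pi\ge2$, then $p_1\ge2$. If $\pi<2$, then $\pi<p_1\le p$, and the additional assumption on $s$ gives $\pi D_1>d+1+\pi(d-1)\ge2d$. Hence
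$$
\frac1{p_1}=\frac14+(1-\alpha_1)\Bigl(\frac1\pi-\frac14\Bigr)\le\frac14+\frac34\cdot\frac{d-1/2}{\pi D_1}<\frac58 .
$$
This completes the proof. ∎

## 7. Proof of the lower bounds

We may assume that $\varepsilon$ is small, since adding independent noise to $Y$ shows that $\mathcal R_p$ is nondecreasing in $\varepsilon$. Fix an estimator $f^\star$ with values in $L_p$. We work at a single large level $j$ and write $\psi_\xi=\psi_{j,\xi}$.

By (2), (N1) and (N3), there are constants $c_0,C_0>0$ such that $c_0\le\|\psi_\xi\|_2^2\le1$ and $\|R\psi_\xi\|_\mu^2\le C_02^{-2j\nu}$. So (1) gives
$$
P_{f+\gamma\psi_\xi}(\Omega)^2\le\exp\bigl(C_0\gamma^22^{-2j\nu}\varepsilon^{-2}\bigr)\,P_f(\Omega).\tag{13}
$$

We use the interior nodes and the boundary nodes,
$$
A_1=\{\xi\in\chi_j:\rho(\xi)\ge1/2\},\qquad A_2=\{\xi\in\chi_j:\rho(\xi)\le2^{1-j}\}.
$$
The separation and covering properties of $\chi_j$, together with (N3), give
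$$
\begin{aligned}
\#A_1&\sim2^{jd},&\|\psi_\xi\|_q&\sim2^{jd(1/2-1/q)}&&(\xi\in A_1),\\
\#A_2&\sim2^{j(d-1)},&\|\psi_\xi\|_q&\sim2^{j(d+1)(1/2-1/q)}&&(\xi\in A_2).
\end{aligned}\tag{14}
$$

### 7.1. Sparse choice

We prove (a). Its assumptions imply $D_3>0$. Fix $\eta>0$ with $C_0\eta^2<(d-1)/D_3$. Put $\gamma=\eta\delta2^{j\nu}$ and $g_\xi=\gamma\psi_\xi$ for $\xi\in A_2$. By Lemma 2(b) and (14), $\|g_\xi\|_{B^s_{\pi,r}}\lesssim\delta2^{jD_3}$. We can therefore choose $2^j\sim\delta^{-1/D_3}$ so that every $g_\xi$ belongs to $B^s_{\pi,r}(M)$.

Let $\ell=2^{j(d+1)(1/2-1/p)}$. If $p'$ is the conjugate exponent of $p$, then $\|\psi_\xi\|_{p'}\le C_1/\ell$ on $A_2$. Consider the events
$$
\Omega_\xi=\{\|f^\star-g_\xi\|_p<c_1\gamma\ell\},\qquad c_1=c_0/(4C_1).
$$
If $\Omega_\xi$ and $\Omega_{\xi'}$ both occur, then $\|\psi_\xi-\psi_{\xi'}\|_p<2c_1\ell$. Hölder's inequality gives $|\langle\psi_\xi-\psi_{\xi'},\psi_\xi\rangle|\le c_0/2$, whence $\langle\psi_{\xi'},\psi_\xi\rangle\ge c_0/2$. But $\sum_{\xi'}\langle\psi_{\xi'},\psi_\xi\rangle^2\le1$ by (N1). So at most $4/c_0^2$ of the events can occur together.

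Consequently, some $\xi\in A_2$ satisfies $P_0(\Omega_\xi)\lesssim2^{-j(d-1)}$. For this $\xi$, (13) gives
$$
P_{g_\xi}(\Omega_\xi)^2\lesssim\varepsilon^{-C_0\eta^2}\delta^{(d-1)/D_3},
$$
which tends to $0$ with $\varepsilon$. The risk of $f^\star$ at $g_\xi$ is thus at least $c_1\gamma\ell/2$ for small $\varepsilon$, and
$$
\gamma\ell\sim\delta2^{j(d-(d+1)/p)}\sim\delta^{\alpha_3}.
$$
This proves (a). ∎

### 7.2. Dense choices

We prove (b). Let $A\subset\chi_j$ be any set of nodes, and put $\gamma=\varepsilon2^{j\nu}$. For $S\subset A$, let $f_S=\gamma\sum_{\xi\in S}\psi_\xi$, and write $\mathbb E_S$ for the expectation under $P_{f_S}$.

Fix $\xi\in A$ and $S\not\ni\xi$, and let $S'=S\cup\{\xi\}$. Then $\langle f_{S'}-f_S,\psi_\xi\rangle\ge c_0\gamma$. Outside the event
$$
\Omega=\{|\langle f^\star-f_S,\psi_\xi\rangle|\ge c_0\gamma/2\},
$$
we therefore have $|\langle f^\star-f_{S'},\psi_\xi\rangle|\ge c_0\gamma/2$. By (13), either $P_{f_{S'}}(\Omega^c)\ge1/2$ or $P_{f_S}(\Omega)\ge e^{-C_0}/4$. In both cases,
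$$
\mathbb E_S|\langle f^\star-f_S,\psi_\xi\rangle|^p+\mathbb E_{S'}|\langle f^\star-f_{S'},\psi_\xi\rangle|^p\gtrsim\gamma^p .
$$
For each $\xi$, the pairs $(S,S')$ partition the subsets of $A$. Averaging over $S$ and using the second inequality in (6), we obtain
$$
\max_S\mathbb E_S\|f^\star-f_S\|_p^p\gtrsim\sum_{\xi\in A}\|\psi_\xi\|_p^p\;2^{-\#A}\sum_{S\subset A}\mathbb E_S|\langle f^\star-f_S,\psi_\xi\rangle|^p\gtrsim\gamma^p\|1_A\|_{j,p}^p.\tag{15}
$$

Now take $A=A_i$ with $i=1$ or $2$. By (14),
$$
\gamma\|1_{A_1}\|_{j,q}\sim\varepsilon2^{j(d-1/2)},\qquad\gamma\|1_{A_2}\|_{j,q}\sim\varepsilon2^{j(d-2/q)} .
$$
With $q=\pi$, Lemma 2(b) gives $\|f_S\|_{B^s_{\pi,r}}\lesssim\varepsilon2^{jD_i}$. We can therefore choose $2^j\sim\varepsilon^{-1/D_i}$ so that every $f_S$ belongs to $B^s_{\pi,r}(M)$. With $q=p$, (15) then gives
$$
\mathcal R_p\gtrsim\varepsilon^{1-(d-1/2)/D_1}=\varepsilon^{\alpha_1}\qquad\text{and}\qquad\mathcal R_p\gtrsim\varepsilon^{1-(d-2/p)/D_2}=\varepsilon^{\alpha_2}.
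$$
This completes the proof of Theorem 3. ∎
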